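# A short proof of the fractional diffusion limit for a Rayleigh gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Matthies and Syntaka that a tagged particle in a Rayleigh gas with a fat-tailed background obeys a fractional diffusion equation in the limit. The proof uses neither the differential cross-section nor the tail asymptotics of the equilibrium. It gives convergence in total variation, for every integrable initial datum and in a larger range of parameters.

## 1. Setting and results

### The model

Fix $3<n\le5$ and $4<q<4n/(n-1)$, and put
$$s=n-1,\qquad p=\frac4s\in[1,2),\qquad \gamma=1+\frac{q-4}{p}\in(1,2).$$
Let $g$ be a radial probability density on $\mathbb R^3$ such that $\log g$ is Lipschitz and $|w|^qg(w)\to A>0$ as $|w|\to\infty$. This includes the density $A\max(|w|,\bar R)^{-q}$ of [MS].

The background particles form a Poisson process of intensity $Ng(w)\,dy\,dw$ and do not interact with each other. An independent tagged particle has initial probability density $f_0(x,v)$. All masses are 1. The tagged particle interacts with each background particle through $U(\cdot/\varepsilon)$, where
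$$U(y)=(|y|^{-s}-1)\mathbf 1_{|y|\le1}.$$
Let $\hat f_t$ be its law at time $t$, and let $c=N\varepsilon^2$. We use Newton's equations only along finite sequences of isolated binary collisions. Where the equations are not uniquely solvable, any measurable translation-invariant convention may be adopted.

Consider one collision of the tagged particle, of velocity $v$, with a particle of velocity $w$. It is determined by $u=v-w$ and the impact vector $b\perp u$, measured in units of $\varepsilon$. Let $u'$ be the outgoing relative velocity. The tagged velocity changes by $z(u,b)=(u'-u)/2$, and $z=0$ for $|b|\ge1$. Define
$$L_w\varphi(v)=|u|\int_{b\perp u,\ |b|<1}[\varphi(v+z(u,b))-\varphi(v)]\,db,\qquad \mathcal L=\int g(w)L_w\,dw .$$
The linear Boltzmann equation is
$$\partial_tf+v\cdot\nabla_xf=c\,\mathcal L^*f .$$

Let $V$ be the jump process with generator $\mathcal L$, let $P_t$ be its semigroup, and put $X_t=\int_0^tV_r\,dr$. We show below that $V$ does not explode. The solution $f_t$ is then the law of $(x_0+X_{ct}/c,\,V_{ct})$, where $(x_0,V_0)\sim f_0$. An *equilibrium* is an invariant probability density of $V$.

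We write $\langle v\rangle=1+|v|$, and $\|\cdot\|$ for the total variation norm, which is the $L^1$ norm on densities. Constants $C$ depend only on $n$ and $g$.

### Previous results

The main theorem of Matthies and Syntaka [MS, Theorem 1.2] is the following. Let $F$ be the unique positive equilibrium and let $f_0\in L^1\cap L^2(F^{-1})$. For a suitable $\kappa>0$, let $\rho$ solve
$$\partial_\tau\rho+\kappa(-\Delta)^{\gamma/2}\rho=0,\qquad \rho(0)=\int f_0\,dv. \tag{1}$$
Then, as $\varepsilon\to0$ and $c\to\infty$,
$$\int_0^T\!\!\iint\big|(\hat f_{c^{\gamma-1}\tau}-\rho(\tau)F)\,\varphi\big|\,dx\,dv\,d\tau\to0
\quad\text{for all }\varphi\in L^1\big(0,T;L^2(F^{-1})\cap L^\infty\big). \tag{2}$$

The admissible growth of $c$ comes from their Theorem 1.1, which states that $\|\hat f_t-f_t\|\le C\varepsilon^m$ for $ct\le\varepsilon^{4m/3-2/9}$ and $0<m<1/6$. It restricts (2) to $c^\gamma=O(\varepsilon^{-2/9})$.

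Their argument is the only one I know. It uses semigroups on collision trees [MST], asymptotics of the cross-section, the Carleman representation, the Krein–Rutman theorem, and the fractional limit theorem of Mellet, Mischler and Mouhot [MMM]. Other fractional limits of kinetic equations are proved in [JKO, Me, BM].

### Results

**Theorem 1.** *There is a unique equilibrium $F$, and $F>0$ almost everywhere. Let $\kappa\in(0,\infty)$ be given by (16) below. Let $f_0$ be any probability density, and let $\rho$ solve (1). If*
$$\varepsilon\to0,\qquad c\to\infty,\qquad \varepsilon\,c^{1+3\gamma}\log^2\varepsilon\to0,$$
*then for all $0<\tau_0<T$,*
$$\sup_{\tau_0\le\tau\le T}\|\hat f_{c^{\gamma-1}\tau}-\rho(\tau)F\|\to0 .$$

This implies (2) by dominated convergence. It covers the range of [MS], in which $c^{1+3\gamma}\le c^{4\gamma}=O(\varepsilon^{-8/9})$.

The kinetic step is quantitative. Put
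$$\omega(r)=\int\sup_{|y|\le r}\|f_0(\cdot-y,v)-f_0(\cdot,v)\|_{L^1_x}\,dv .$$
For every $f_0\in L^1$, $\omega(r)\to0$ as $r\to0$.

**Theorem 2.** *Let $\delta=c\varepsilon\le e^{-3}$ and $\mathcal E=\big(\delta(1+ct)^3\log^2\delta\big)^{1/4}$. Then*
$$\|\hat f_t-f_t\|\le C\iint\min(1,\mathcal E\langle v\rangle)f_0\,dx\,dv+\omega(\mathcal E/c).$$

If $c\ge1$ and both $c$ and $ct$ are at most $\varepsilon^{4m/3-2/9}$, then $\mathcal E=o(\varepsilon^m)$. So we recover the rate of [MS, Theorem 1.1], up to the term $\omega$. Section 6 shows that such a term is unavoidable. It has no effect on Theorem 1.

Our collision operator is that of [MS, Definition 3.1], where $\mathcal B\,d\omega=|u|\,db$. Its collision frequency is
$$\nu(v)=\pi\int g(w)|v-w|\,dw\asymp\langle v\rangle .$$
In [MS] the kernel is asserted to be bounded, with $\nu(v)\asymp|v|^{1-p}$ at infinity. That assertion misses the grazing collisions, and the true $\nu$ does not satisfy the hypotheses of [MMM]. We use no result from either paper.

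### What is new

Two arguments replace the machinery listed above.

1. On Lipschitz functions, $\mathcal L$ differs by a lower-order term from an exactly scale-invariant operator (Lemma 3). This one estimate gives the moment bounds, the recurrence of $V$ and the stable limit.
2. Rotating a single collision slightly changes the probability density of a trajectory by a bounded factor, and most such rotations destroy a given recollision (Section 5).

Several ingredients are borrowed. The one-sided comparison of mechanical and Markov laws goes back to Gallavotti [G]. Coupling beyond the kinetic time scale appears in Lutsko and Tóth [LT]. The choice of frames in (5) is Tanaka's trick [T]. Section 3 uses the splitting method of Nummelin and Athreya–Ney with a Lyapunov function; see [MT]. The test function in Section 4 is in the spirit of [Me] and of the rescaled fluid mode of [BM].

Besides elementary probability, we use two textbook results.

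* **Regeneration** [A, §VI.1]. Suppose a right-continuous regenerative process has an almost surely finite delay, and its cycle length is absolutely continuous with finite mean. Then its law converges in total variation to the normalised mean occupation measure of one cycle.
* **Mecke's formula** [LP, Theorem 4.4]. Let $\Pi$ be a Poisson process with diffuse intensity $\lambda$, and let $H\ge0$. The expected sum of $H(\xi,\Pi\setminus\xi)$, over ordered $M$-tuples $\xi$ of distinct points of $\Pi$, equals $\int\mathbb EH(\xi,\Pi)\,\lambda^{\otimes M}(d\xi)$.

## 2. One collision

Measure length and time in units of $\varepsilon$. The relative position $y$ enters the unit ball at $b-\sqrt{1-|b|^2}\,u/|u|$. Inside the ball,
$$\ddot y=2s|y|^{-s-2}y,\qquad |\dot y|^2+4|y|^{-s}=|u|^2+4 .$$
Hence
$$\frac d{dt}(y\cdot\dot y)=|u|^2+4+(2s-4)|y|^{-s}\ge|u|^2+4 .$$
The collision therefore lasts at most
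$$\frac{2|u|\sqrt{1-|b|^2}}{|u|^2+4}\le\min\Big(1,\frac2{|u|}\Big). \tag{3}$$
Since $|\dot y|\le|u|$, the tagged velocity stays within $|u|$ of both its incoming and its outgoing value. Also $v+z=(v+w+u')/2$, so $|v+z|\le|v|+|w|$.

Define $z_\infty(u,b)$ and $K_w$ in the same way as $z$ and $L_w$, but for the untruncated potential $|y|^{-s}$ and with all $b\perp u$ allowed. By scaling, the deflection angle now depends only on $|b||u|^{2/s}$.

Fix a unit vector $\mathbf e$. Let $\beta$ be the image of Lebesgue measure on $\mathbf e^\perp$ under $z_\infty(\mathbf e,\cdot)$. It is carried by the sphere $|z+\mathbf e/2|=1/2$. Then
$$K_w\varphi(v)=|u|^{1-p}\int[\varphi(v+S_uz)-\varphi(v)]\,\beta(dz),\qquad u=v-w, \tag{4}$$
with value $0$ at $u=0$. Here $S_u$ is any multiple of an orthogonal matrix with $S_u\mathbf e=u$.

Given $S_v$, we may choose $S_u$ so that
$$\|S_u-S_v\|_{\rm op}=|u-v| . \tag{5}$$
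Indeed, take $S_u=(|u|/|v|)OS_v$, where $O$ is the rotation in the plane of $u$ and $v$ that aligns $v$ with $u$.

**Lemma 3.** *We have $\int|z|\,\beta(dz)<\infty$. If $\varphi$ is $\ell$-Lipschitz on the closed ball of radius $|v|+|w|$ about $0$, then*
$$|(L_w-K_w)\varphi(v)|\le C\ell,\qquad |(L_w-K_0)\varphi(v)|\le C\ell\,\langle w\rangle^{2-p}. \tag{6}$$

*Proof.* Suppose first that $a=|u|\ge1$. Consider the untruncated orbit with asymptotic speed $\tilde a=\sqrt{a^2+4}$ and angular momentum $a|b|$. It enters the unit ball exactly when $|b|<1$. Inside the ball it is congruent to the truncated orbit with data $(u,b)$. So the two deflection angles differ by at most the angle through which $\dot y$ turns outside the ball.

Put the pericentre, of radius $r_0$, at time $0$. Conservation of angular momentum gives $r_0\ge a|b|/\tilde a\ge|b|/\sqrt5$. The identity for $\frac d{dt}(y\cdot\dot y)$ gives $|y|^2\ge r_0^2+a^2t^2$. Outside the ball, $|\dot y|\ge a$. The turning angle there is thus at most
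$$\int_{|y|\ge1}\frac{|\ddot y|}{|\dot y|}\,dt\le\frac Ca\int_{\mathbb R}(1+|b|^2+a^2t^2)^{-(s+1)/2}\,dt\le Ca^{-2}\langle b\rangle^{-s}.$$
By scaling, this orbit has the same deflection angle as the untruncated orbit with data $(u,\lambda b)$, where $\lambda=(a/\tilde a)^{1-2/s}$. Therefore
$$|z(u,b)-z_\infty(u,\lambda b)|\le Ca^{-1}\langle b\rangle^{-s}. \tag{7}$$

The right side is integrable over $b\perp u$, because $s>2$. Taking $u=\mathbf e$ shows that $\int|z|\,d\beta<\infty$. By (4), for every $u$,
$$|K_w\varphi(v)|\le C\ell|u|^{2-p}. \tag{8}$$
Integrating (7) gives $|(L_w-\lambda^{-2}K_w)\varphi(v)|\le C\ell$. Since $|\lambda^{-2}-1|\le Ca^{-2}$, the first bound in (6) follows for $a\ge1$. For $a<1$, both $L_w\varphi(v)$ and $K_w\varphi(v)$ are $O(\ell)$.

It remains to show that $|(K_w-K_0)\varphi(v)|\le C\ell|w|^{2-p}$. For $|w|\ge|v|/2$ this follows from (8). Otherwise (4), (5) and $p\ge1$ bound the difference by
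$$C\ell\Big(|u|^{1-p}|w|+\big||u|^{1-p}-|v|^{1-p}\big|\,|v|\Big)\le C\ell|v|^{1-p}|w|\le C\ell|w|^{2-p}.\qquad\square$$

## 3. The velocity process

For $0<m<p\gamma$, put $W_m=|v|^m$ if $m\ge1$ and $W_m=\langle v\rangle^m$ if $m<1$. There are $\eta_m>0$, $C_m$ and a ball $B_m$ such that
$$\mathcal LW_m\le-\eta_m\langle v\rangle^{m+1-p}+C_m\mathbf 1_{B_m}. \tag{9}$$

To see this for $m\ge1$, note that (4) gives
$$K_0W_m=-|v|^{m+1-p}\int(1-|\mathbf e+z|^m)\,\beta(dz),$$
and the integral is positive. The condition $m<p\gamma$ says that $\int g\langle w\rangle^{m+1-p}\,dw<\infty$. So (6) gives $|(\mathcal L-K_0)W_m|\le C_m\langle v\rangle^{m-1}$, which is of lower order because $p<2$. For $m<1$, concavity gives $\mathcal LW_m\le m\langle v\rangle^{m-1}\mathcal LW_1$, and (9) follows from the case $m=1$.

In particular $\mathcal L|v|\le C$. As $\nu$ is locally bounded, $V$ does not explode.

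Let $v_j$ be the velocity after $j$ jumps, and let $\mathcal N_t$ be the number of jumps up to time $t$. Then
$$\mathbb E_v\nu(V_t)\le C(\langle v\rangle+t),\qquad \mathbb E_v\nu(v_j)\le C(\langle v\rangle+j),\qquad \mathbb E_v\mathcal N_t\le C\langle v\rangle(1+t). \tag{10}$$
The first two bounds follow from $\mathcal L|v|\le C$ and $\inf\nu>0$. For the third, write $\mathbb E_v\mathcal N_t=\int_0^t\mathbb E_v\nu(V_r)\,dr$. If $t\le|v|$, use the first bound. If $t>|v|$, use (9) with $m=p$, which bounds the integral by $C(|v|^p+t)$.

Since $p\gamma-2<q-4$, we can fix $\alpha$ with
$$\max(0,p\gamma-2)<\alpha<q-4 .$$

**Lemma 4.** *There is a radial probability density $F$, positive almost everywhere, such that $\|P_t(v,\cdot)-F\|\to0$ for every $v$. It is the unique equilibrium, and $\int\langle v\rangle^{1+\alpha}F<\infty$. If $H$ is bounded and odd, and $|H|\le\langle\cdot\rangle^{\alpha+1-p}$, then*
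$$\int_0^\infty|P_tH(v)|\,dt\le C\langle v\rangle^\alpha. \tag{11}$$

*Proof.* Let $J(v,dv')$ be the jump rate kernel. We first show that for each $r>1$ there is $\eta>0$ with
$$J(v,dv')\ge\eta\,dv'\qquad\text{for } |v|\le r,\quad 1/r\le|v'-v|\le r. \tag{12}$$

Keep only collisions with $2r\le|u|\le3r$. For these, $|u|g(v-u)$ is bounded below. The image of $du\,db$ under $z$ is rotation invariant, so it suffices to bound the distribution of $|z|$ from below on $[1/r,r]$.

The quantity $|z|$ is a function of $(|u|,|b|)$. It is locally Lipschitz for $|b|<1$, because the orbit leaves the ball transversally. It equals $|u|$ at $b=0$, and by (3) it tends to $0$ uniformly as $|b|\to1$. Hence, on some fixed compact subinterval of $(0,1)$, the maps $|b|\mapsto|z|$ are uniformly Lipschitz and their ranges cover $[1/r,r]$. The preimage of a Borel set $E\subset[1/r,r]$ therefore has measure at least a constant times $|E|$. This proves (12).

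Let $B$ be a centred ball containing $B_\alpha$ and $B_{p+\alpha}$. Let $\mu$ be the uniform law on a centred shell at positive distance outside $B$. By (12), $J(v,\cdot)\ge\eta\mathbf 1_B(v)\mu$ for some $\eta>0$. Split this part off $J$, and call the jumps it produces *renewals*. At each renewal $V$ restarts independently with law $\mu$.

Let $\zeta$ be the first renewal time. Then $\mathbb E_v\int_0^\zeta\eta\mathbf 1_B(V_t)\,dt\le1$. So Dynkin's formula, localisation and (9) give
$$\mathbb E_v\int_0^\zeta\langle V_t\rangle^{m+1-p}\,dt\le C\langle v\rangle^m,\qquad m\in\{\alpha,\,p+\alpha\}. \tag{13}$$

The case $m=p+\alpha$ shows that $\mathbb E_v\zeta$ and $\mathbb E_\mu\zeta$ are finite. Given the sequence of jumps and their types, $\zeta$ is a finite sum of independent exponential variables, so its law is absolutely continuous. By the regeneration theorem, $P_t(v,\cdot)$ converges in total variation to
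$$F=\frac1{\mathbb E_\mu\zeta}\,\mathbb E_\mu\int_0^\zeta\mathbf 1_{\{V_t\in\,\cdot\}}\,dt .$$
Thus $F$ is the unique invariant law, and it is therefore radial. Its moment bound follows from (13).

If $E$ is Lebesgue null, then $J(v,E)=0$ for almost every $v$, by Fubini in the variables $(v,u,b)$. So the process started from $\mu$ almost surely never visits $E$, and $F$ has a density. Conversely, if $F(E)=0$, stationarity gives $J(v,E)=0$ for some $v$. Then $E$ is null by (12). Hence $F>0$ almost everywhere.

Finally, the law of $V$ after a renewal is symmetric under $v\mapsto-v$. For odd $H$ this gives $P_tH(v)=\mathbb E_v[H(V_t);\,t<\zeta]$. Now (11) follows from (13) with $m=\alpha$. $\square$

## 4. From the Boltzmann equation to fractional diffusion

We first construct a test function adapted to $K_0$. Write $\operatorname{Lip}_r$ for the Lipschitz constant on $\{|v|\le r\}$.

**Lemma 5.** *There is $\Phi:\mathbb R^3\to\mathbb C$ with $|\Phi|\le1$, $\Phi(0)=1$ and $\Phi(-v)=\overline{\Phi(v)}$, such that*
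$$K_0\Phi+i(\mathbf e\cdot v)\Phi=0, \tag{14}$$
$$\operatorname{Lip}_r\Phi\le Cr^{p-1},\qquad \operatorname{Lip}_r\operatorname{Re}\Phi\le Cr^{2p-1}\qquad(r>0). \tag{15}$$

*Proof.* For small $\eta>0$, let $\beta_\eta$ be the restriction of $\beta$ to $\{|z|>\eta\}$, and let $\Lambda<\infty$ be its mass. Take independent variables $z_j\sim\beta_\eta/\Lambda$ and $t_j\sim\mathrm{Exp}(\Lambda)$. Set
$$\xi_0=v,\qquad \xi_{j+1}=\xi_j+S_{\xi_j}z_j,\qquad Y_v=\sum_{j\ge0}t_j|\xi_j|^{p-1}\xi_j,\qquad \Phi_\eta(v)=\mathbb E\exp(i\mathbf e\cdot Y_v).$$

We have $\mathbb E|\xi_j|^{2p}=|v|^{2p}(1-\lambda/\Lambda)^j$, where $\lambda=\int(1-|\mathbf e+z|^{2p})\,d\beta_\eta$ is bounded below as $\eta\to0$. Hence
$$\|Y_{\mathbf e}\|_{L^2}\le\frac{\sqrt2}\Lambda\sum_j(1-\lambda/\Lambda)^{j/2}\le\frac{2\sqrt2}\lambda\le C .$$

By scaling and symmetry, $Y_v$ has the law of $S_{|v|^{p-1}v}Y_{\mathbf e}$. This gives $\Phi_\eta(-v)=\overline{\Phi_\eta(v)}$. Together with (5), it also gives (15) for $\Phi_\eta$, uniformly in $\eta$. For the real part, use $|\cos x-\cos y|\le|x-y|\max(|x|,|y|)$.

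Conditioning on $(t_0,z_0)$ gives
$$\big(\Lambda-i|v|^{p-1}\mathbf e\cdot v\big)\Phi_\eta(v)=\int\Phi_\eta(v+S_vz)\,\beta_\eta(dz).$$
This is (14) with $\beta_\eta$ in place of $\beta$. By Arzelà–Ascoli, $\Phi_\eta$ converges locally uniformly along a sequence $\eta\to0$. The equation passes to the limit by (15) and $\int|z|\,d\beta<\infty$. $\square$

Put $\Psi=1-\operatorname{Re}\Phi$. Then $0\le\Psi(y)\le C\min(1,|y|^{2p})$. Define
$$\kappa=A\int|\xi|^{-q}K_\xi\Psi(0)\,d\xi=A\int|z|^{p\gamma}\beta(dz)\int\frac{\Psi(y)}{|y|^{3+p\gamma}}\,dy. \tag{16}$$
The second equality follows from (4) by averaging over rotations and rescaling. The last two integrals are finite because $1<p\gamma<2p$. Also $\kappa>0$: otherwise $\Psi\equiv0$, so $\Phi\equiv1$, contradicting (14).

**Proposition 6.** *As $k\to0$,*
$$\sup_{t\ge0}\big|\mathbb E_Fe^{ik\cdot X_t}-e^{-\kappa|k|^\gamma t}\big|\to0 .$$

*Proof.* By isotropy we may take $k=R^{-p}\mathbf e$ with $R\to\infty$. Put $\Phi_R=\Phi(\cdot/R)$, $\Psi_R=\Psi(\cdot/R)$, and
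$$Z_t=e^{ik\cdot X_t},\qquad y(t)=\mathbb E_F[Z_t\Phi_R(V_t)].$$
By (14) and scaling, $K_0\Phi_R=-i(k\cdot v)\Phi_R$. Dynkin's formula applies because $\int\nu F<\infty$. It gives, for almost every $t$,
$$y'(t)=\mathbb E_F[Z_tG(V_t)],\qquad G=(\mathcal L-K_0)\Phi_R .$$
Let $\sigma=\min(2p,\,2+\alpha)$, so that $\sigma>p\gamma$. We treat the real and imaginary parts of $G$ separately.

*Claim 1: $R^{p\gamma}\operatorname{Re}G\to-\kappa$ in $L^1(F)$.*

We have
$$-\operatorname{Re}G(v)=\int g(w)(L_w-K_0)\Psi_R(v)\,dw .$$
By (15), $\operatorname{Lip}_r\Psi\le Cr^{\sigma-1}$. By (6), the region $|w|\le\langle v\rangle$ therefore contributes at most $CR^{-\sigma}\langle v\rangle^{\sigma-1}$. This is $o(R^{-p\gamma})$ in $L^1(F)$.

In the remaining region substitute $w=R\xi$. Its contribution, multiplied by $R^{p\gamma}$, is
$$\int_{R|\xi|>\langle v\rangle}R^qg(R\xi)\cdot R^{p-1}(L_{R\xi}-K_0)\Psi_R(v)\,d\xi .$$
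By (6) and (15), the integrand is bounded by $C|\xi|^{1-q}\min(1,|\xi|^p)$, uniformly in $v$ and $R$. This bound is integrable because $4<q<4+p$.

For fixed $v$ and $\xi\ne0$, the first bound in (6) and scaling give
$$R^{p-1}(L_{R\xi}-K_0)\Psi_R(v)=(K_\xi\Psi-K_0\Psi)(v/R)+O(R^{p-2})\longrightarrow K_\xi\Psi(0).$$
Here we used (8) for the term $K_0\Psi$, and dominated convergence in (4) for the term $K_\xi\Psi$. Claim 1 follows by dominated convergence in $(v,\xi)$.

*Claim 2: $|\mathbb E_F[Z_t\operatorname{Im}G(V_t)]|\le CR^{-\sigma}$ for all $t$.*

The function $\operatorname{Im}G$ is odd. By (6), (15) and $\int g\langle w\rangle\,dw<\infty$, we have $|G|\le CR^{-p}\langle v\rangle^{p-1}$. The region $\langle v\rangle>R$ therefore contributes at most $CR^{-2-\alpha}\int\langle v\rangle^{1+\alpha}F$.

The remainder $H=\mathbf 1_{\langle v\rangle\le R}\operatorname{Im}G$ is odd and bounded, and it satisfies $|H|\le CR^{p-\sigma}\langle v\rangle^{\alpha+1-p}$. Write $Z_t=1+i\int_0^t(k\cdot V_r)Z_r\,dr$. Using $\int HF=0$, the Markov property, stationarity and (11), we get
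$$|\mathbb E_F[Z_tH(V_t)]|\le|k|\int F(v)|v|\int_0^t|P_{t-r}H(v)|\,dr\,dv\le CR^{-\sigma}.$$
This proves Claim 2.

Finally, $|y(t)-\mathbb E_FZ_t|\le\int|\Phi_R-1|F\to0$. The two claims now give
$$y'=|k|^\gamma\big(-\kappa y+o(1)\big),\qquad y(0)=1+o(1),$$
uniformly in $t$. Since $\kappa>0$, integrating this equation proves the proposition. $\square$

**Proposition 7.** *As $c\to\infty$, $\ \sup_{\tau_0\le\tau\le T}\|f_{c^{\gamma-1}\tau}-\rho(\tau)F\|\to0$.*

*Proof.* Both $f_t$ and $\rho(\tau)F$ depend linearly and contractively on $f_0\in L^1$. So we may assume that $f_0=\rho_0(x)F_0(v)$ is a product of probability densities. Since $\rho$ is continuous in $L^1$, it suffices to show that $f_{t/c}\to\rho(\tau)F$ whenever $t/c^\gamma\to\tau>0$.

Fix $r>0$ and put
$$\Delta(v)=\mathbb E_v\|\rho_0(\cdot-X_r/c)-\rho_0\|+\|P_r(v,\cdot)-F\| .$$
Start with velocity $v$ and position density $\rho_0(\cdot-a)$, for any $a$. After $V$ has run for time $r$, the joint law is within $\Delta(v)$ of $\rho_0(\cdot-a)F$. Apply this to the first and the last $r$ units of $[0,t]$. The Markov property gives
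$$\big\|f_{t/c}-\mathbb E_F[\rho_0(\cdot-X_{t-2r}/c)]\,F\big\|\le\int\Delta\,(F_0+F)\,dv .$$

The right side tends to $0$ as $c\to\infty$ and then $r\to\infty$, by Lemma 4. By Proposition 6, $X_{t-2r}/c$ converges in distribution to the law with characteristic function $e^{-\kappa\tau|k|^\gamma}$. The map $a\mapsto\rho_0(\cdot-a)$ is bounded and continuous into $L^1$. Hence $\mathbb E_F[\rho_0(\cdot-X_{t-2r}/c)]\to\rho(\tau)$ in $L^1$. $\square$

## 5. From Newton's equations to the Boltzmann equation

Multiply all lengths and times by $c$. The interaction range becomes $\delta=c\varepsilon$, and the background intensity becomes $\delta^{-2}g$. Let $(\hat X,\hat V)$ be the mechanical trajectory started at $(0,v_0)$, and start $V$ at $v_0$.

**Proposition 8.** *Let $\delta\le e^{-3}$, let $t\ge0$, and let $M\ge2$ be an integer. The two processes can be coupled so that $\hat V_t=V_t$ and $|\hat X_t-X_t|\le\delta M^3$, outside an event of probability at most*
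$$C\langle v_0\rangle\Big(\frac{1+t}M+\delta M^3\log^2\delta\Big).$$

*Proof.* We may assume $t\le M$ and $\delta M^3\le1$, since otherwise the bound is trivial.

Describe the first $M$ jumps of $V$ by the *history* $h=(\tau_j,u_j,b_j)_{j\le M}$ of waiting times, relative velocities and impact vectors. The velocities are recovered from
$$w_j=v_{j-1}-u_j,\qquad v_j=v_{j-1}+z(u_j,b_j).$$
The history has law $D(h)\,dh$, where
$$D(h)=\prod_jg(w_j)e^{-\nu(v_{j-1})\tau_j},\qquad dh=\prod_j|u_j|\,d\tau_j\,du_j\,db_j .$$

To $h$ we associate a path $(\tilde X,\tilde V)$. It flies freely for time $\tau_1$, undergoes the true two-body collision $(u_1,b_1)$, flies for time $\tau_2$, and so on. It stops at the end $t_*$ of collision $M$. The $j$th collision partner moves freely before and after its own collision.

By (3), collision $j$ lasts at most $\delta\min(1,2/|u_j|)$. This has two consequences. During the collision, $\tilde X$ stays within $2\delta$ of the continuations of both its incoming and its outgoing free motion. Also, since $\nu$ is Lipschitz and bounded below,
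$$\int_{\text{collision }j}\nu(\tilde V_r)\,dr\le C\delta\,\nu(v_{j-1}). \tag{17}$$

Call $h$ *good* if, during $[0,t_*]$, each partner is within distance $\delta$ of $\tilde X$ only during its own collision.

**Step 1: the mechanical law of good histories.** The mechanical system follows a good history exactly when two conditions hold. The Poisson process contains the initial states $(y_j,w_j)$ of the $M$ partners, and it has no other point in
$$\mathcal T(h)=\{(y,w):\ |y+rw-\tilde X_r|\le\delta\text{ for some }r\in[0,t_*]\}.$$
Each configuration realises at most one good history.

Given the earlier collisions and $w_j$, we have
$$y_j=\text{const}+\tau_ju_j-\delta\Big(b_j-\sqrt{1-|b_j|^2}\,\frac{u_j}{|u_j|}\Big).$$
Thus $h\mapsto(y_j,w_j)_{j\le M}$ is injective and triangular, and $\prod_j\delta^{-2}dy_j\,dw_j=dh$.

The $\delta$-neighbourhood of a curve of length $l$ has volume at most $\frac43\pi\delta^3+\pi\delta^2l$. For polygons this follows by adding one segment at a time, and the general case follows by approximation. Apply it to the curves $r\mapsto\tilde X_r-rw$. The Poisson intensity of $\mathcal T(h)$ is then at most $\frac43\pi\delta+\int_0^{t_*}\nu(\tilde V_r)\,dr$.

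By Mecke's formula and (17), the mechanical density of good histories is at least
$$D(h)\exp\Big(-C\delta\sum_j\nu(v_{j-1})\Big).$$
By (10), we can therefore couple the two systems so that $(\hat X,\hat V)=(\tilde X,\tilde V)$ on $[0,t_*]$, outside an event of probability at most
$$\mathbb P(h\text{ is not good})+C\langle v_0\rangle\delta M^2. \tag{18}$$

**Step 2: most histories are good.** Let $\nu_0=\inf\nu$ and
$$\Omega=\Big\{\sum_i\tau_i\le2M/\nu_0,\quad \min_i|u_i|\ge1/M,\quad \min_i\tau_i\ge\delta\Big\}.$$
The sum $\sum\tau_i$ is stochastically dominated by a sum of $M$ independent $\mathrm{Exp}(\nu_0)$ variables. Each $u_i$ has density at most $C|u_i|$. Each $\tau_i$ has density at most $\mathbb E\nu(v_{i-1})\le C\langle v_0\rangle M$. Chebyshev's inequality and a union bound give
$$\mathbb P(\Omega^c)\le C/M+C\langle v_0\rangle\delta M^2. \tag{19}$$

Partner $j$ cannot touch the path during the two flights adjacent to its own collision. Divide the remaining time into pieces indexed by $l\ne j$:

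* for $l>j$, piece $l$ is collision $l$ and the following flight, if there is one;
* for $l<j$, piece $l$ is collision $l$ and the preceding flight.

Let $E_{jl}$ be the event that partner $j$ comes within $\delta$ of the path during piece $l$. Put
$$T_{jl}=\sum_{\min(j,l)<i\le\max(j,l)}\tau_i .$$

Suppose $l>j$. At time $r$ after the end of collision $j$, the position of the tagged particle relative to partner $j$ is $y_{\rm out}+ru_j'+\Gamma(r)$. Here $|y_{\rm out}|=\delta$, and $\Gamma(r)$ is the integral of $\tilde V-v_j$ over those $r$ units of time. Because histories are written in relative velocities, *$\Gamma$ does not depend on $(u_j,b_j)$*.

On piece $l$ we have $r\ge T_{jl}$, and $\Gamma(r)$ is within $2\delta$ of an affine function $a+ra'$, also independent of $(u_j,b_j)$. On $E_{jl}$ we thus have $|u_j'+a'+a/r|\le4\delta/r$ for some such $r$. So $u_j'$ lies within $4\delta/T_{jl}$ of a line determined by the other coordinates of $h$. For $l<j$, the same argument run backwards from the start of collision $j$ gives this conclusion for $u_j$.

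Now let $h\in\Omega$. Choose $O\in SO(3)$ according to Haar measure conditioned on
$$\|O-I\|_{\rm op}\le\theta,\qquad \theta=\frac1{M|u_j|}\le1 .$$
Let $h^O$ be $h$ with $(u_j,b_j)$ replaced by $(Ou_j,Ob_j)$. This operation preserves $dh$, $\Omega$, $\theta$, $T_{jl}$ and the line, and it replaces $u_j'$ by $Ou_j'$. We need two facts about it.

(a) *$D(h^O)\le CD(h)$.* Every $v_i$ and $w_i$ moves by at most $1/M$. The functions $\log g$ and $\nu$ are Lipschitz, and $\sum\tau_i\le CM$. So $\log D$ changes by at most $C$.

(b) *$\mathbb P_O(h^O\in E_{jl})\le CM\delta/T_{jl}$.* The conditioning set has Haar measure comparable to $\theta^3$. It meets each coset of the stabiliser of a nonzero vector in relative measure at most $C\theta$. Hence each of $Ou_j$ and $Ou_j'$ has surface density at most $C(\theta|u_j|)^{-2}=CM^2$ on the sphere of radius $|u_j|$. Each is also confined to a ball of radius $1/M$.

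For $\eta\le1/M$, the part of this ball within $\eta$ of a line is covered by $C/(M\eta)$ balls of radius $\eta$. Each of these meets the sphere in area at most $C\eta^2$. So the probability of being within $\eta$ of the line is at most $CM\eta$. This bound is trivial for $\eta>1/M$. Taking $\eta=4\delta/T_{jl}$ proves (b).

The invariance of $dh$, together with (a) and (b), gives
$$\mathbb P(E_{jl}\cap\Omega)=\int_\Omega\mathbb E_O\big[\mathbf 1_{E_{jl}}(h^O)D(h^O)\big]\,dh\le CM\delta\,\mathbb E\big[\mathbf 1_\Omega/T_{jl}\big].$$

For $j<l$, Cauchy–Schwarz gives $1/T_{jl}\le(l-j)^{-2}\sum_{j<i\le l}1/\tau_i$. A given $i$ occurs in at most $d$ pairs with $l-j=d$. Hence
$$\sum_{j\ne l}\frac1{T_{jl}}\le C\log M\sum_i\frac1{\tau_i}.$$
The density bound for $\tau_i$ gives $\mathbb E[\mathbf 1_\Omega/\tau_i]\le C\langle v_0\rangle M|\log\delta|$. Therefore
$$\mathbb P(h\in\Omega,\ h\text{ is not good})\le C\langle v_0\rangle\delta M^3\log^2\delta. \tag{20}$$

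**Step 3: removing the collision durations.** By (10), outside an event of probability $C\langle v_0\rangle\big((1+t)/M+\delta M^2\big)$, we have $\mathcal N_t<M$ and $V$ does not jump in $[t-M\delta,t]$.

The collisions delay $\tilde V$ by at most $M\delta$ in total. So, outside that event, $t\le t_*$, the path $\tilde X$ is in free flight at time $t$, and $\tilde V_t=V_t$. Moreover, by (17),
$$|\tilde X_t-X_t|\le M\delta|V_t|+C\delta\sum_{j\le M}\nu(v_{j-1}).$$
The right side has mean at most $C\langle v_0\rangle\delta M^2$. It therefore exceeds $\delta M^3$ with probability at most $C\langle v_0\rangle/M$. Together with (18)–(20), this proves the proposition. $\square$

**Proof of Theorem 2.** We may assume $\mathcal E\le1/2$. Apply Proposition 8 at time $ct$ with $M=\lceil(1+ct)/\mathcal E\rceil$. Then $\delta M^3\log^2\delta\le8\mathcal E$, and so $\delta M^3\le\mathcal E$.

Return to the original units. Given $v_0$, outside an event of probability $\min(1,C\mathcal E\langle v_0\rangle)$, the two velocities agree and the two displacements differ by at most $\mathcal E/c$. By translation invariance, the coupling can be chosen independently of $x_0$. Integrating against $f_0(x_0,v_0)$, the exceptional event gives the first term of the bound, and the shift gives $\omega(\mathcal E/c)$. $\square$

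**Proof of Theorem 1.** The statements about $F$ are in Lemma 4. For $t\le c^{\gamma-1}T$ we have
$$\mathcal E^4\le(1+T)^3\,\varepsilon\,c^{1+3\gamma}\log^2\varepsilon\to0 .$$
By Theorem 2 and dominated convergence, $\|\hat f_t-f_t\|\to0$ uniformly for these $t$. Proposition 7 completes the proof. $\square$

## 6. Why Theorem 2 needs a continuity term

This section is not used above. We show that, even for $c=t=1$, no rate $\varepsilon^m$ holds for all densities $f_0$ supported in $\{|v|\le1\}$.

Suppose such a rate held, with a constant depending on $f_0$. By the uniform boundedness principle, the operators $f_0\mapsto\hat f_1-f_1$ would tend to zero in norm along a sequence $\varepsilon\to0$. For almost every starting point $(x_0,v_0)$ with $|v_0|\le1$, the total variation distance between the two laws would then tend to zero.

Fix such a point. Work in the frame moving with velocity $v_0$, with the particle starting at the origin, and let
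$$\Sigma=\{(x,v):v\ne0,\ x\times v=0\}.$$
The Boltzmann law gives $\Sigma$ at least the probability of exactly one jump, which is positive and independent of $\varepsilon$.

By Section 5, with probability tending to 1 the mechanical state is that of $\tilde X$ in free flight after some number $j$ of collisions. Write $z_i=z(u_i,b_i)$. This state is almost surely outside $\Sigma$:

* If $j=0$, then $v=0$.
* If $j=1$, then $x=\int_0^1(1-r)\ddot{\tilde X}_r\,dr$. Consider the component of the acceleration that lies in the collision plane and is orthogonal to $v=z_1$. For $b_1\neq0$ it is odd about the pericentre time, and during the collision it has a strict sign on each side of that time. Hence $x\times v\ne0$.
* If $j\ge2$, then $x\times v$ is affine in $\tau_j$. Its slope $-z_j\times(z_1+\dots+z_{j-1})$ is almost surely nonzero, because $dh$ is invariant under rotating each collision.

So the mechanical law gives $\Sigma$ mass $o(1)$, which is a contradiction.
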